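\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sD}{\mathcal D}
\newcommand{\sV}{\mathcal V}
\newcommand{\sR}{\mathcal R}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\vt}{\vartheta}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[The orthogonal and symplectic Schur index]
{The Schur Index of $\mathcal N=4$ Yang--Mills Theory for Orthogonal and Symplectic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\noindent The hidden harmony is better than the obvious one.

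\noindent -- Heraclitus

\bigskip

\begin{abstract}
We compute the unflavored Schur index of $\mathcal N=4$ supersymmetric Yang--Mills theory for the groups $SO(n)$ and $Sp(N)$ in every rank. The generating function over all ranks is an explicit factor times one genus $1$ theta function, whose modulus depends on the variable that counts the rank. We deduce the bounds on modular weights and orders of vanishing observed by Du, Huang and Wang.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we evaluate the Haar integral
$$
\mathcal I_G(q)=\int_G\exp\Big(\sum_{n\ge1}\frac1n\,\frac{2q^n}{1+q^n}\,\Tr\operatorname{Ad}(x^n)\Big)\,dx,\qquad 0<q<1,
$$
for the compact groups $G=SO(2N+1)$, $Sp(N)$, $SO(2N)$ of arbitrary rank $N$. This is the unflavored Schur index \cite{GRRY} of $\mathcal N=4$ Yang--Mills theory with gauge group $G$. It is also the vacuum supercharacter of the vertex algebra attached to that theory in \cite{BLL}.

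Write $q=e^{\pi i\tau}$, let $\vt_j(\xi)$ be the theta functions of \cite{WW}, and put $\vt_j=\vt_j(0)$. By Weyl's integration formula and the triple product,
\begin{equation}\label{Z}
Z_G:=q^{\dim G/4}\,\mathcal I_G=\frac1{|\mathsf W_G|}\Big(\frac{\vt_2\vt_3}2\Big)^{N}
\int_{[0,\pi]^N}\prod_{\alpha>0}\frac{\vt_1(\alpha(\xi))^2}{\vt_4(\alpha(\xi))^2}\,\prod_j\frac{d\xi_j}{\pi}\,,
\end{equation}
where $\mathsf W_G$ is the Weyl group and $\alpha$ runs over the positive roots.

For $U(N)$ the problem was solved by Bourdier, Drukker and Felix \cite{BDF}. The sum over $N$ is then the Fredholm determinant of a convolution operator, and Fourier series diagonalize it. See \cite{H,HO} for further developments. For the other classical groups translation invariance is lost. A single rank can be treated by iterated residues \cite{PP,LP}, and \cite{LP} carries this out for $SO(6)$, $SO(7)$, $SO(8)$ and $Sp(3)$. Du, Huang and Wang \cite{DHW} reached $SO(17)$ by fitting a quasimodular ansatz to $q$-expansions. They left open both the formula in arbitrary rank and the closed form of the sum over ranks (\cite{DHW}, \S\S4.1.1 and 5). The equality $Z_{SO(2N+1)}=Z_{Sp(N)}$, predicted by $S$-duality, was recently proved by Huang, Ren and Wang \cite{HRW}, even with a flavor parameter. Our concern is the value of these integrals.

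Let $E_2=1-24\sum_{n\ge1}nq^{2n}/(1-q^{2n})$ and set
\begin{equation}\label{sab}
\si=\frac{\vt_2^4}{\vt_4^4},\quad \nu=\frac{\vt_2\vt_3}{\vt_4^2},\quad
a=\frac{E_2+\vt_3^4-2\vt_4^4}{3\vt_4^2},\quad b=\frac{E_2+\vt_3^4+\vt_4^4}{3\vt_4^2}\,.
\end{equation}
The generating functions to be computed are
\begin{gather*}
\Xi_B=1+\sum_{N\ge1}Z_{SO(2N+1)}(2\nu\ka)^N,\qquad
\Xi_C=1+\sum_{N\ge1}Z_{Sp(N)}(2\nu\ka)^N,\\
\Xi_D=1+\frac12\sum_{N\ge1}Z_{SO(2N)}(2\nu\ka)^N .
\end{gather*}
Starting from $a_0=a$ and $b_0=b$, define $a_n,b_n$ for $n\ge1$ by
\begin{equation}\label{rec}
2a_n+\frac{b_n}n=2(1+\si)a_{n-1},\qquad 2b_n+\frac{a_n}n=2\si b_{n-1}.
\end{equation}
These are linear forms in $a,b$ over $\Q[\si]$. Put $\om_n=b_n-a_n$, so that $\om:=\om_0=\vt_4^2$. With $h=\ka^2$, let
\begin{gather}
\sa=\sum_{n\ge1}\frac{a_nh^n}n,\qquad \sfb=\sum_{n\ge1}\frac{b_nh^n}n,\qquad c_n=(1+\si)aa_n-\si bb_n,\notag\\
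F=\frac{\sa(\sfb-\sa)}{16}-\frac18\log(1-\si h)+\frac18\sum_{n\ge0}\frac{c_nh^{n+1}}{n+1}\,.\label{F}
\end{gather}

The answer involves a second elliptic curve, which varies with $\ka$. Its Legendre parameter is
$$
m=\frac h{1-\si h}\,.
$$
Let $p=m/16+m^2/32+\cdots$ be the corresponding Jacobi nome, and let $M={}_2F_1(\frac12,\frac12;1;m)$. Define
$$
\theta(X)=\sum_{n\in\Z}(-1)^np^{2n^2+n}e^{(2n+\frac12)X},\qquad
\theta_0(X)=\sum_{n\in\Z}(-1)^np^{2n^2}e^{2nX},
$$
and $\epsilon=(\log\theta)''(0)$. These functions will be evaluated at
\begin{equation}\label{X}
X=\frac{\sqrt{1-\si h}}{2\ka M}\,(\sfb-\sa)=\frac{\om_1}2\,\ka+O(\ka^3).
\end{equation}
The next two theorems are identities of convergent power series in $\ka$.

\begin{thm}\label{thmC} We have
\begin{equation}\label{mainC}
\Xi_B=\Xi_C=\frac{\theta(X)}{\theta(0)}\,\exp\Big(F-\frac\epsilon2X^2\Big).
\end{equation}
\end{thm}

For the even orthogonal groups the argument is shifted. Define $L>0$ by $\sinh^2L=\si$. Define $\Delta=L+O(p)$ and $\zeta$ by
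$$
\frac{\theta(\Delta)}{\theta(-\Delta)}=e^L,\qquad
\zeta=\frac12\Big(\frac{\theta'}{\theta}(\Delta)-\frac{\theta'}{\theta}(-\Delta)\Big).
$$

\begin{thm}\label{thmD} We have
\begin{multline}\label{mainD}
\Xi_D=\Big(\frac{1+\sqrt{1-\si h}}2\Big)^{1/2}\,\frac{\theta_0(X-\Delta)}{\theta_0(\Delta)}\\
\times\exp\Big(F-\frac\epsilon2X^2+\zeta X+\frac{\nu^2}2\sum_{n\ge0}\frac{\om_n\ka^{2n+1}}{2n+1}\Big).
\end{multline}
\end{thm}

To discuss modularity we normalize as in \cite{DHW}. For $n\ge3$ put $N=\lfloor n/2\rfloor$. Let $d=N-2$ if $n\equiv2\pmod4$, and $d=N$ otherwise. Set
$$
\widetilde Z_n=(\vt_2\vt_3/2)^d\,Z_{SO(n)}.
$$
In terms of
$$
U=\frac{\vt_2^4+\vt_3^4-E_2}{24},\quad Q=\frac{\vt_2^4\vt_3^4}{16},\quad R_1=\frac{\vt_2^4}{16},\quad R_2=\vt_2^4+\vt_3^4,
$$
the first coefficients of \eqref{mainC} and \eqref{mainD} give $\widetilde Z_3=U$, $\widetilde Z_4=U^2$ and
\begin{align*}
\widetilde Z_5&=U^2-\tfrac18Q+\tfrac18R_1=q^3+\cdots,\\
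\widetilde Z_6&=\tfrac12U^2-\tfrac1{12}Q+\tfrac1{12}U=q^4+\cdots,\\
\widetilde Z_7&=\tfrac23U^3-\tfrac18UQ-\tfrac38R_1U+\tfrac1{36}(R_2U-Q)=q^6+\cdots,\\
\widetilde Z_8&=\tfrac14U^4-\tfrac1{96}Q^2+\tfrac1{48}(R_2U^2-2QU)+\tfrac1{32}R_1^2=q^8+\cdots.
\end{align*}
The following result justifies the ansatz of \cite{DHW} in all ranks. The lower bound in (i), the symmetry in (ii), and (iii) were found there experimentally (\S5 and Table 2). We give $E_2,\vt_2^4,\vt_4^4$ weight $2$.

\begin{thm}\label{thmQ} Let $n\ge3$.
\begin{enumerate}
\item[(i)] $\widetilde Z_n$ lies in $\Q[E_2,\vt_2^4,\vt_4^4]$, and the weights of its homogeneous components lie between $(d+N)/2$ and $d+N$.
\item[(ii)] The component of weight $d+N$ is a nonzero polynomial in $U$ and $Q$. In particular it is symmetric in $\vt_2$ and $\vt_3$.
\item[(iii)] Every homogeneous component is $O(q^{\lfloor(n+1)/4\rfloor})$.
\end{enumerate}
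\end{thm}

The proofs run as follows. In section \ref{s1} the three generating functions become determinants of operators with kernel $1/(v+v')$. A difference equation reduces types $B$ and $D$ to type $C$ (section \ref{s2}). The main step is to vary $q$ and $\ka$ together so that $m$ stays fixed. Along this flow the part of $\log\Xi_C$ that is odd in $\ka$ obeys the sinh-Gordon equation (sections \ref{s3} and \ref{s5}). The even part is recovered from the location of its singularities in $\ka$ (section \ref{s4}). Sections \ref{s5} and \ref{s6} integrate the resulting equations, and section \ref{s7} proves Theorem \ref{thmQ}. We do not treat the flavored index.

Several ingredients have precedents. Functional equations relating $f(v)$ to $f(-v)$ across a cut are the standard tool for the $O(n)$ matrix model \cite{K,EK}. The ratio $\det(1-K)/\det(1+K)$ for kernels of our shape was connected with the sinh-Gordon hierarchy in \cite{TW}, where the flows multiply the weight by exponentials and differ from the one used here. Theta function expressions for Fermi gas determinants were proposed in \cite{CGM} for three-dimensional theories.

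\section{The index as a Fredholm determinant}\label{s1}

The facts on elliptic functions used below are classical; see \cite{WW}, Chapters 21 and 22. Put $S(\xi)=\vt_1(\xi)/\vt_4(\xi)$ and $k=\vt_2^2/\vt_3^2$. Then $k=\tanh L$ and
$$
\nu^2=\frac k{1-k^2}=\sinh L\cosh L .
$$
Let $t=S(\xi)^2=k\operatorname{sn}^2(\vt_3^2\xi)$, and introduce the variable
\begin{equation}\label{v}
v=e^y=e^L\,\frac{1-t}{1+t}\,.
\end{equation}
As $\xi$ increases from $0$ to $\pi/2$, $v$ decreases through $\Sigma=[e^{-L},e^L]$. On $\Sigma$ set $w=\sqrt{\si-\sinh^2y}$. One has
$$
w^2=\frac{4t(k-t)(1-kt)}{(1-k^2)(1-t^2)^2}\,.
$$
The addition formula, the duplication formula and the differential equation for $\operatorname{sn}$ therefore read
\begin{equation}\label{sn}
S(\xi+\xi')S(\xi-\xi')=\frac{t-t'}{1-tt'}=\frac{v'-v}{v'+v},\quad
S(2\xi)=\frac w\nu,\quad d\xi=-\frac{dy}{2\om w}\,.
\end{equation}

For an integrable weight $r\ge0$ on $\Sigma$ let
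$$
K_rf(v)=\int_\Sigma\frac{r(v')f(v')}{v+v'}\,dv' .
$$
This operator is self-adjoint and of trace class on $L^2(\Sigma,r\,dv)$. It is positive because $1/(v+v')=\int_0^\infty e^{-x(v+v')}dx$. Let $K_B,K_C,K_D$ correspond to the weights
$$
r_C=\frac w\pi,\qquad r_D=\frac{\nu^2}{\pi w},\qquad r_B=r_D\,\frac{e^L-v}{e^L+v}\,.
$$

\begin{prop}\label{fred} For $*=B,C,D$ we have $\Xi_*=\det(1+\ka K_*)$.
\end{prop}

\begin{proof} By Cauchy's determinant, the coefficient of $\ka^N$ in $\det(1+\ka K_r)$ is
$$
\frac1{N!}\int_{\Sigma^N}\prod_{i<j}\Big(\frac{v_i-v_j}{v_i+v_j}\Big)^2\prod_j\frac{r(v_j)}2\,dy_j .
$$
The positive roots are $\xi_i\pm\xi_j$, together with $\xi_j$ in type $B$ and $2\xi_j$ in type $C$. The Weyl group has order $2^NN!$ in types $B$ and $C$, and half of that in type $D$. Fold the integral \eqref{Z} onto $[0,\pi/2]^N$ and substitute \eqref{sn}.
\end{proof}

Thus each $\Xi_*$ is entire in $\ka$, with zeros only on the negative real axis. When $\det(1+\ka K_r)\ne0$, let $A_r$ be the solution of
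$$
A_r+\ka K_rA_r=1 .
$$
This equation continues $A_r$ holomorphically to $\widehat\C\setminus(-\Sigma)$, with $A_r(\infty)=1$.

\begin{lem}\label{ratio} Let $v_0\in\C\setminus(-\Sigma)$ and $r^*(v)=r(v)(v_0-v)/(v_0+v)$. Then, with both operators acting on $L^2(\Sigma,r\,dv)$,
$$
\det(1+\ka K_{r^*})=A_r(v_0)\det(1+\ka K_r).
$$
\end{lem}

\begin{proof} Conjugate $K_{r^*}$ by multiplication by $v_0+v$. Its kernel with respect to $r\,dv'$ becomes
$$
\frac{v_0-v'}{(v_0+v)(v+v')}=\frac1{v+v'}-e(v),\qquad e(v)=\frac1{v_0+v}\,.
$$
This differs from $K_r$ in rank one. The ratio of the determinants is therefore $1-\ka\int r\,(1+\ka K_r)^{-1}e\,dv$. By symmetry of the kernel this equals $1-\ka\int r\,eA_r\,dv=A_r(v_0)$.
\end{proof}

From now on $\si\ge0$ replaces $q$ as the independent variable. The substitution $\sinh y=\sqrt\si\sin\varphi$ turns the integrals
\begin{equation}\label{per}
a=\frac1\pi\int_{-L}^L\frac{\sinh^2y}w\,dy,\quad
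b=\frac1\pi\int_{-L}^L\frac{\cosh^2y}w\,dy,\quad
\om=\frac1\pi\int_{-L}^L\frac{dy}w
\end{equation}
into complete elliptic integrals with parameter $-\si$, and \eqref{sab} is their usual expression by theta constants. Legendre's differential equations take the form
\begin{equation}\label{leg}
2(1+\si)a'=b,\qquad 2\si b'=a,\qquad a(0)=0,\quad b(0)=1.
\end{equation}
For $n\ge1$ we have
\begin{equation}\label{an}
a_n=n\int_0^\si(\si-s)^{n-1}a(s)\,ds,\qquad b_n=n\int_0^\si(\si-s)^{n-1}b(s)\,ds .
\end{equation}
Indeed, integrating \eqref{leg} by parts against $(\si-s)^{n-1}$ shows that the right sides satisfy \eqref{rec}.

\section{Difference equations and reduction to type $C$}\label{s2}

Write $A=A_{r_C}$. Our goal here is to express all three determinants through the type $C$ problem.

\begin{thm}\label{red} We have $\Xi_B=\Xi_C$ and, for small $\ka$,
$$
\Xi_D=\tfrac12\big(A(e^L)+A(-e^L)\big)\,\Xi_C .
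$$
\end{thm}

The first assertion is a special case of \cite{HRW}. We include its proof because it comes from the construction needed for the second.

Let $W(v)$ be the branch of $\sqrt{\frac14(v-v^{-1})^2-\si}$ on $\C^*\setminus(\Sigma\cup-\Sigma)$ with $W=v/2+O(1/v)$ at infinity. It is odd, $W=-1/(2v)+O(v)$ at $0$, and $W(v\pm i0)=\pm iw$ on $\Sigma$. Put
$$
V_C=\ka W,\qquad V_D=-\ka\nu^2/W.
$$
In both cases $V(v\pm i0)=\pm\pi i\ka r(v)$ on $\Sigma$.

Let $\delta=\pi\tau/2$, so that $S(\xi\pm\delta)=1/S(\xi)$. The function $v(\xi)$ of \eqref{v} is even and elliptic of order two, with periods $\pi$ and $2\delta$. It satisfies
$$
v(\xi\pm\delta)=-v(\xi),\qquad v(0)=e^L,\qquad v(\delta/2)=\infty .
$$
Under $\hat f(\xi)=f(v(\xi))$, holomorphic functions on $\widehat\C\setminus(-\Sigma)$ correspond to even $\pi$-periodic holomorphic functions on the strip $|\im\xi|<|\delta|$. Likewise, functions holomorphic near $\Sigma$ correspond to even $\pi$-periodic functions holomorphic near $\R$.

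\begin{lem}\label{equiv} Fix the type $C$ or $D$, and read the sign in \eqref{diff} as $+$ or $-$ accordingly. For $f$ holomorphic on $\widehat\C\setminus(-\Sigma)$ the following are equivalent.
\begin{enumerate}
\item[(a)] $f+\ka Kf=f(\infty)$.
\item[(b)] $f(-v)+V(v)f(v)$ extends holomorphically over $\Sigma$.
\item[(c)] $\hat f$ extends to a meromorphic solution of
\begin{equation}\label{diff}
\hat f(\xi-\delta)-\hat f(\xi+\delta)=2i\ka\nu\,S(2\xi)^{\pm1}\hat f(\xi),
\end{equation}
whose singularities on the lines $|\im\xi|=|\delta|$ are at most simple poles at the points of $\pm\delta+\frac\pi2\Z$.
\end{enumerate}
In type $C$ these conditions imply that $\hat f$ is regular on both lines.
\end{lem}

\begin{proof}[Proof of lemma] Let $\Gamma$ be a small positively oriented loop around $\Sigma$, and take $v$ outside it. Then
\begin{align*}
\frac1{2\pi i}\oint_\Gamma\frac{f(-v')+V(v')f(v')}{v-v'}\,dv'
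&=f(-v)-f(\infty)-\ka\int_\Sigma\frac{r(v')f(v')}{v-v'}\,dv'\\
&=(f+\ka Kf)(-v)-f(\infty).
\end{align*}
The left side vanishes identically exactly when (b) holds. So (a) and (b) are equivalent.

On $0<\im\xi<|\delta|$ we have $V(v(\xi))=-i\ka\nu S(2\xi)^{\pm1}$, as one checks from \eqref{sn} on the boundary segment $(0,\pi/2)$. Hence (b) says that
$$
j(\xi)=\hat f(\xi-\delta)-i\ka\nu S(2\xi)^{\pm1}\hat f(\xi)
$$
extends to an even function holomorphic near $\R$. If it does, this formula continues $\hat f$ across the two lines. The only poles there come from the real poles of $S(2\xi)^{\pm1}$. These are absent in type $C$, and are simple and situated at $\frac\pi2\Z$ in type $D$. The evenness of $j$ is the equation \eqref{diff}, which then continues $\hat f$ to $\C$.

Conversely, (c) gives $j(\xi)=\frac12(\hat f(\xi-\delta)+\hat f(\xi+\delta))$. This function is even about each point of $\frac\pi2\Z$, so it cannot have a simple pole there. Thus (b) holds.
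\end{proof}

\begin{proof}[Proof of theorem] Let $f$ satisfy the conditions of the lemma in type $C$. By \eqref{diff}, the only singularities of $\hat f$ in $|\im\xi|\le\frac32|\delta|$ are at most simple poles at $\pm\frac32\delta+\frac\pi2\Z$. Define $f^\sharp$ by
$$
f^\sharp(v(\xi))=\hat f(\xi+\delta/2)+\hat f(\xi-\delta/2).
$$
A shift of $\xi$ by $\pm\delta/2$ inverts $S(2\xi)$. Therefore $f^\sharp$ satisfies (c) in type $D$. Moreover
\begin{equation}\label{sharp}
f^\sharp(e^L)=2f(\infty),\qquad f^\sharp(\infty)=f(e^L)+f(-e^L).
\end{equation}
The map $f\mapsto f^\sharp$ is injective, since it multiplies the $n$-th Fourier coefficient of $\hat f$ by $q^{n/2}+q^{-n/2}$.

Suppose $K_Cf=\lambda f$ with $\lambda>0$, and take $\ka=-1/\lambda$. Then $f$ satisfies (a) with $f(\infty)=0$, so $f^\sharp(e^L)=0$. Subtracting from equation (a) for $f^\sharp$ its value at $e^L$, we get
$$
\frac{f^\sharp(v)}{e^L-v}=-\ka\int_\Sigma\frac{r_B(v')}{v+v'}\,\frac{f^\sharp(v')}{e^L-v'}\,dv' .
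$$
Hence each positive eigenvalue of $K_C$ occurs for $K_B$ with at least the same multiplicity. Both operators are positive. Their traces are equal, because $SO(3)$ is the adjoint group of $Sp(1)$ and so $Z_{SO(3)}=Z_{Sp(1)}$. The nonzero spectra must then coincide, and $\Xi_B=\Xi_C$.

For small $\ka$, equation (a) gives $A^\sharp=A^\sharp(\infty)A_{r_D}$. By Lemma \ref{ratio}, $A_{r_D}(e^L)=\Xi_B/\Xi_D$. Evaluating at $e^L$ and using \eqref{sharp} gives the second assertion.
\end{proof}

\section{Differential equations}\label{s3}

We now work in type $C$ and write $\Xi=\Xi_C$, $K=K_C$. A tilde denotes the substitution $\ka\mapsto-\ka$. In this section $\ka$ is small. Define
$$
A=1+\frac{A_1}v+O(v^{-2}),\qquad \eta=\log\frac{\widetilde\Xi}\Xi,\qquad \beta=1+\frac\ka2(A_1-\widetilde A_1).
$$
Lemma \ref{ratio} with $v_0=0$ gives $A(0)=e^\eta$ and $\widetilde A(0)=e^{-\eta}$. Set $\gamma=a+b$, and consider the vector field
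$$
\sD=\frac\partial{\partial\si}-\frac{\ka^3}2\frac\partial{\partial\ka}=\frac\partial{\partial\si}-h^2\frac\partial{\partial h}\,.
$$
It annihilates $m$ and commutes with the tilde.

\begin{thm}\label{flow} We have
\begin{equation}\label{fl}
\sD\eta=-\frac{\ka\om\beta}2,\qquad \sD A_1=-\frac\ka2+\frac h4\big(\gamma-\om e^{2\eta}\big).
\end{equation}
\end{thm}

First we justify differentiation in $\si$. For $f$ holomorphic near $\Sigma$ we have $\int_\Sigma wf\,dv=\frac i2\oint_\Gamma Wf\,dv$. So the Fredholm series for $\Xi$, and for $\Xi A$ by Lemma \ref{ratio}, can be written with a locally fixed contour in the right half-plane. They converge locally uniformly by Hadamard's inequality. Thus $\Xi$ and $\Xi A$ are holomorphic in $(\ka,\si)$. This includes $\si=0$, where $\Xi=A=1$.

Define
$$
Jf(v)=f(-v)+\ka W(v)f(v),\qquad Y^2=1+hW^2 .
$$
Let $\sV$ be the space of functions $f$, holomorphic on $\C^*\setminus(-\Sigma)$ and meromorphic at $0$ and $\infty$, such that $Jf$ extends over $\Sigma$. Since $W$ is odd, $J^2$ is multiplication by the even Laurent polynomial $Y^2$. Hence $\sV$ is a $\C[v^{\pm2}]$-module and $J$ is an endomorphism of it. By Lemma \ref{equiv}, $\sV$ contains $A$ and $A^\vee:=v^{-1}\widetilde A$. The same lemma, with the invertibility of $1+\ka K$, yields
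\begin{equation}\label{uniq}
\text{\it an element of $\sV$ that is regular at $0$ and vanishes at $\infty$ is zero.}
\end{equation}

We also need the function
$$
g(v)=\frac1\pi\int_\Sigma\frac{dv'}{w(v')(v+v')}\,,
$$
which is holomorphic off $-\Sigma$. Cauchy's formula for $1/W$ gives
\begin{equation}\label{g1}
g(v)-g(-v)=1/W(v).
\end{equation}
From \eqref{per} and $\int_{-L}^L\cosh y\,dy/w=\pi$ we get the expansions at $\infty$ and $0$:
\begin{equation}\label{g2}
g=v^{-1}-\gamma v^{-2}+O(v^{-3}),\qquad g=\om-v+\gamma v^2+O(v^3).
\end{equation}

\begin{lem}\label{lax} Let $\Phi=\sD A+\frac\ka2\,g\,JA$. Then
\begin{align}
JA&=\beta A+\frac\ka2\,(v^2-e^{2\eta})A^\vee,\label{l1}\\
J\Phi&=\sD(JA)+\frac\ka2\,gY^2A+\frac h2\,JA,\label{l2}\\
\Phi&=\frac h4\,\big(A-\om e^{2\eta}A^\vee\big).\label{l3}
\end{align}
\end{lem}

\begin{proof}[Proof of lemma] Both sides of \eqref{l1} lie in $\sV$. Both have polar part $-\ka e^\eta/(2v)$ at $0$, and both equal $\frac\ka2v+1+\frac\ka2A_1+O(1/v)$ at $\infty$. So \eqref{uniq} applies.

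We have $\sD(Y^2)=-hY^2$, and so $\sD(\ka W)=-\ka Y^2/(2W)$. It follows that
$$
J(\sD A)=\sD(JA)+\frac{\ka Y^2}{2W}A .
$$
On the other hand, \eqref{g1} and $(JA)(-v)=Y^2A-\ka W\,JA$ give
$$
J(g\,JA)=gY^2A-\frac{Y^2}WA+\ka\,JA .
$$
The terms in $1/W$ cancel in $J\Phi$, which proves \eqref{l2}. The right side of \eqref{l2} is holomorphic near $\Sigma$, so $\Phi\in\sV$. Finally, both sides of \eqref{l3} have polar part $-h\om e^\eta/(4v)$ at $0$ and value $h/4$ at $\infty$. We apply \eqref{uniq} again.
\end{proof}

\begin{proof}[Proof of theorem] Substituting \eqref{l1} in \eqref{l3} gives
$$
\sD A=\Big(\frac h4-\frac{\ka\beta}2\,g\Big)A-\frac h4\Big(vg+e^{2\eta}\,\frac{\om-g}v\Big)\widetilde A .
$$
By \eqref{g2}, the value at $v=0$ is $\sD e^\eta=-\frac12\ka\om\beta e^\eta$. The coefficient of $v^{-1}$ at infinity is
$$
\sD A_1=\frac h4(A_1-\widetilde A_1)-\frac{\ka\beta}2+\frac h4(\gamma-\om e^{2\eta}).
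$$
The first two terms on the right add up to $-\ka/2$.
\end{proof}

\section{Singularities of the logarithmic derivative}\label{s4}

Theorem \ref{flow} controls only the ratio $\widetilde\Xi/\Xi$. The numerator and denominator have their zeros on opposite half-lines, and this allows us to separate them.

\begin{thm}\label{tau} We have
\begin{equation}\label{ta}
\sD\log\Xi=\frac{\ka\om}4+\frac{h\om}4A_1+\frac h8(1-\om\gamma).
\end{equation}
\end{thm}

\begin{lem}\label{tr2} The derivative of $-\frac12\Tr K^2$ with respect to $\si$ is $(1-\om\gamma)/8$.
\end{lem}

\begin{proof}[Proof of lemma] Put $u=\sinh^2y$, so that $w^2=\si-u$ and $du=\frac12(v^2-v^{-2})\,dv/v$. The derivative in question is
$$
-\frac1{2\pi^2}\iint\frac{w(v)\,dv\,dv'}{w(v')(v+v')^2}=\frac1{2\pi}\int_\Sigma w\,dg=\frac I{4\pi},\qquad I:=\int_\Sigma\frac{g\,du}w .
$$
The differential $g(v)g(-v)\,du$ is invariant under $v\mapsto-v$. Near $\Sigma$ it equals $(g^2-g/W)\,du$. Its integral around each of the cuts $\pm\Sigma$ is therefore $-2iI$. By \eqref{g2}, the coefficient of $dv/v$ in its expansion is $-\frac12$ at $\infty$ and $\frac12-\om\gamma$ at $0$. The residue theorem gives $-4iI=2\pi i(\om\gamma-1)$.
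\end{proof}

\begin{proof}[Proof of theorem] Fix $\si>0$ and consider
$$
H(\ka)=\sD\log\Xi-\frac{\ka\om}4-\frac{h\om}4A_1 .
$$
This function is meromorphic on $\C$, and its poles can lie only on the negative real axis. The first equation in \eqref{fl} says precisely that $H(\ka)=H(-\ka)$. Consequently $H$ is entire.

To bound it, substitute $y=Lx$. Then $K$ is unitarily equivalent to the operator on the fixed space $L^2([-1,1],\sqrt{1-x^2}\,dx)$ with kernel
$$
\frac{L\,\rho(x)\rho(x')}{2\pi\cosh(L(x-x')/2)},\qquad \rho(x)^4=\frac{\sinh^2L-\sinh^2Lx}{1-x^2}\,.
$$
This kernel is analytic in $x,x'\in[-1,1]$ and $L>0$. Its matrix entries in the Chebyshev basis decay exponentially, so the operator depends smoothly on $\si$ in trace norm. For $\operatorname{Re}\ka\ge0$, positivity gives $\|(1+\ka K)^{-1}\|\le1$. In that half-plane
\begin{gather*}
\partial_\si\log\Xi=\ka\Tr\big((1+\ka K)^{-1}\partial_\si K\big)=O(|\ka|),\\
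\partial_\ka\log\Xi=\Tr\big((1+\ka K)^{-1}K\big)=O(1),\\
A_1=-\ka\int_\Sigma r_C\,(1+\ka K)^{-1}1\;dv=O(|\ka|).
\end{gather*}
Since $H$ is even, $H=O(|\ka|^3)$ at infinity in the whole plane. Also $H(0)=0$. By Liouville's theorem $H$ is a multiple of $\ka^2$. As $hA_1=O(\ka^3)$ at $0$, the coefficient is the one computed in Lemma \ref{tr2}.
\end{proof}

\section{Conclusion of the proof of Theorem \ref{thmC}}\label{s5}

Two verifications remain before we can integrate \eqref{fl} and \eqref{ta}. The first concerns $\theta$. Regard $X$ for now as a free variable, take $0<m<1$, and put
$$
\psi(X)=\log\frac{\theta(-X)}{\theta(X)},\qquad X_*=\tfrac12\log p,\qquad \Lambda=\pi i\Z+(2\log p)\Z .
$$

\begin{lem}\label{theta} The function $e^{2\psi}$ is elliptic of order two for $\Lambda$, with a double pole at $X_*$ and a double zero at $-X_*$. Moreover $\psi'(0)=-M$ and
\begin{equation}\label{th}
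\psi'^2=M^2(1+m\sinh^2\psi),\qquad (\log\theta)''=\epsilon+\frac{mM^2}4\,(1-e^{2\psi}).
\end{equation}
\end{lem}

\begin{proof} The triple product gives
$$
\theta(X)=e^{X/2}\prod_{j\ge0}(1-p^{4j+1}e^{-2X})(1-p^{4j+3}e^{2X})(1-p^{4j+4}),
$$
so $\theta$ has simple zeros at $X_*+\Lambda$ and no others. From the series,
$$
\theta(X\pm\pi i)=\pm i\,\theta(X),\qquad \theta(X\pm2\log p)=-p^{-2}e^{\mp2X}\theta(X).
$$
This proves the first sentence. Expanding the logarithm of the product, we find
$$
\psi(X)=-X-2\sum_{n\ge1}\frac{p^n\sinh2nX}{n(1+p^{2n})}=i\operatorname{am}(iMX),
$$
by the Fourier series of Jacobi's amplitude with parameter $m$. This gives $\psi'(0)$ and the first equation in \eqref{th}.

That equation shows that $\frac14mM^2e^{2\psi}\sim(X-X_*)^{-2}$ at $X_*$. So the elliptic function $(\log\theta)''+\frac14mM^2e^{2\psi}$ has at most one simple pole, and is constant. Evaluate it at $X=0$.
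\end{proof}

The second verification concerns $F$. Fix $\si>0$ and a small $\ka>0$. The integral curve of $\sD$ through $(\si,\ka)$ is $(s,\ka_s)$, $0\le s\le\si$, where
$$
h_s=\ka_s^2=\frac h{1-h(\si-s)}\,.
$$
It starts at $\ka_0=\sqrt m$. By \eqref{an}, $\sa=\int_0^\si h_s\,a(s)\,ds$, and similarly for $\sfb$. Thus, with $T=(\sfb-\sa)/4$,
\begin{equation}\label{Dab}
\sD\sa=ha,\qquad\sD\sfb=hb,\qquad \sD T=\frac{h\om}4,\qquad X=\frac{2T}{M\sqrt m}\,.
\end{equation}

\begin{lem}\label{DF} The series $F$ vanishes at $\si=0$, and $\sD F=\frac h8(1-\om\gamma+\om\,\sa)$.
\end{lem}

\begin{proof} The first claim is clear. We have $\sD\log(1-\si h)=-h$ and $\om\gamma=b^2-a^2$. In view of \eqref{F} and \eqref{Dab}, it remains to show that
$$
\sD\sum_{n\ge0}\frac{c_nh^{n+1}}{n+1}=h(a^2-b^2)+\frac h2(b\,\sa-a\,\sfb).
$$
With $d_n=ba_n-ab_n$, this means
$$
c_0'=a^2-b^2,\qquad \frac{c_n'}{n+1}-c_{n-1}=\frac{d_n}{2n}\quad(n\ge1).
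$$
The first equality follows from \eqref{leg}. For $n\ge1$, \eqref{an} gives $a_n'=na_{n-1}$ and $b_n'=nb_{n-1}$. Together with \eqref{leg} this yields
$$
c_n'=aa_n-bb_n+\tfrac12d_n+nc_{n-1}.
$$
By \eqref{rec}, $aa_n-bb_n=c_{n-1}+d_n/(2n)$, and the second equality follows.
\end{proof}

Now use $T$ as the parameter on the integral curve, and denote $d/dT$ by a dot. Set
$$
P=A_1+\ka^{-1}-\sa/2 ,
$$
so that $P-\widetilde P=2\beta/\ka$. We have $\sD\ka^{-1}=\ka/2$ and $\gamma-2a=\om$. Theorems \ref{flow} and \ref{tau} and Lemma \ref{DF} then become
\begin{equation}\label{ode}
\dot\eta=\widetilde P-P,\qquad \dot P=1-e^{2\eta},\qquad \frac d{dT}(\log\Xi-F)=P .
\end{equation}
The derivative of $\widetilde P$ is $1-e^{-2\eta}$. At $T=0$, that is at $s=0$, we have $\eta=0$, $\log\Xi-F=0$ and $P=-\widetilde P=m^{-1/2}$. Hence
\begin{equation}\label{sg}
\ddot\eta=2\sinh2\eta,\qquad \eta(0)=0,\qquad\dot\eta(0)=-2m^{-1/2}.
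\end{equation}

Recall that $m$ is constant on the curve. By Lemma \ref{theta} and \eqref{Dab}, $\psi(X)$ solves the same initial value problem, so $\eta=\psi(X)$. The lemma also shows that
\begin{equation}\label{logTh}
\log\frac{\theta(X)}{\theta(0)}-\frac\epsilon2X^2
\end{equation}
has second derivative $1-e^{2\eta}$ with respect to $T$. At $T=0$ it vanishes, and its first derivative is $-\frac12\dot\psi(0)=m^{-1/2}$. By \eqref{ode} it equals $\log\Xi-F$.

This proves \eqref{mainC} for $\Xi_C$ and small $\ka>0$, hence as a power series. With Theorem \ref{red}, the proof of Theorem \ref{thmC} is complete.

\section{Proof of Theorem \ref{thmD}}\label{s6}

We keep the integral curve of the previous section. Fix the point $v=e^L$, where $L$ corresponds to the endpoint $s=\si$. Along the curve $W(e^L)^2=\si-s$, so we may take $Y=\ka_s/\ka$. Define
$$
\phi(s)=(JA+YA)(e^L).
$$
Write $\ka\sqrt\si=\sin\alpha$, so that $\ka/\ka_0=\cos\alpha$. Since $A=1$ at $s=0$, and by Theorem \ref{red},
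\begin{equation}\label{ends}
\phi(0)=\frac{1+\sin\alpha+\cos\alpha}{\cos\alpha},\qquad \phi(\si)=\frac{2\,\Xi_D}{\Xi_C}\,.
\end{equation}

Let $g_s$ denote $g(e^L)$ at the parameter value $s$. From the definition of $\Phi$, from \eqref{l2}, and from $\sD Y=-h_sY/2$, we get
$$
\frac{d\phi}{ds}=(J+Y)\Phi-\Big(\frac{\ka_s}2\,g_sY+\frac{h_s}2\Big)\phi .
$$
Applying $J+Y$ to \eqref{l1} gives
$$
(Y-\beta)\phi=\frac{\ka_s}2\,(e^{2L}-e^{2\eta})\,(J+Y)A^\vee .
$$
Insert this in \eqref{l3}, and use $\eta=\psi$ and $\dot\psi=-2\beta/\ka_s$. For small $\ka$ neither $\phi$ nor $e^{2L}-e^{2\eta}$ vanishes, and we obtain
\begin{equation}\label{dphi}
d\log\phi=-\frac{h_s}4\,ds-\frac{h_sg_s}{2\ka}\,ds+\frac{e^{2\psi}(\dot\psi+2/\ka)}{e^{2\psi}-e^{2L}}\,dT .
\end{equation}
The first term is $\frac12\,d\log\ka_s$, with integral $\frac12\log\cos\alpha$. The other two are handled by the following lemmas.

\begin{lem}\label{int1} We have
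$$
\frac1{2\ka}\int_0^\si h_sg_s\,ds=\frac T\ka+\frac12\log\frac{1+\sin\alpha}{\cos\alpha}-\frac{\nu^2}2\sum_{n\ge0}\frac{\om_n\ka^{2n+1}}{2n+1}\,.
$$
\end{lem}

\begin{proof} Let $u=\sinh^2y$ and $w^2=\si-u$, and let $(\frac12)_n$ be the rising factorial. Then
$$
\int_u^\si\frac{(\si-s)^n}{\sqrt{s-u}}\,ds=\frac{n!}{(\frac12)_{n+1}}\,w^{2n+1}.
$$
Changing the order of integration in \eqref{an}, and substituting $\sinh y=\sqrt\si\sin\varphi$, we get respectively
$$
\frac1\pi\int_{-L}^Lw^{2n-1}dy=\frac{(\frac12)_n}{n!}\,\om_n,\qquad
\frac1\pi\int_{-L}^Lw^{2n-1}\cosh y\,dy=\frac{(\frac12)_n}{n!}\,\si^n .
$$
The even part of $e^y/(e^L+e^y)$ is $\frac12-\frac12(\nu^2-\sqrt\si\cosh y)/w^2$. Therefore
\begin{align*}
\int_0^\si(\si-s)^ng_s\,ds&=\frac{n!}{\pi(\frac12)_{n+1}}\int_{-L}^L\frac{w^{2n+1}e^y\,dy}{e^L+e^y}\\
&=\frac{\om_{n+1}}{2n+2}+\frac{\si^{n+1/2}-\nu^2\om_n}{2n+1}\,.
\end{align*}
Multiply by $h^{n+1}/(2\ka)$ and sum over $n\ge0$.
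\end{proof}

\begin{lem}\label{int2} The integral of the last term of \eqref{dphi} is
$$
\log\frac{\theta_0(X-\Delta)\,\theta(0)}{\theta_0(\Delta)\,\theta(X)}+\zeta X+\frac T\ka\,.
$$
\end{lem}

\begin{proof} By definition $\psi(-\Delta)=L$. Since $1+m\si=m/h$, \eqref{th} shows that $\dot\psi=-2/\ka$ at $X=-\Delta$. We claim that
\begin{equation}\label{add}
\frac{e^{2\psi(X)}\big(\psi'(X)-\psi'(-\Delta)\big)}{e^{2\psi(X)}-e^{2L}}
=\frac{\theta_0'}{\theta_0}(X-\Delta)-\frac{\theta'}\theta(X)+\frac{\theta'}\theta(\Delta).
\end{equation}
We have $\theta(X)=e^{X/2}\theta_0(X+X_*)$. So the right side is elliptic for $\Lambda$. Its poles are simple, at $2X_*+\Delta$ and $X_*$, with residues $1$ and $-1$.

By Lemma \ref{theta}, $e^{2\psi}$ is even about $X_*$. It thus takes the value $e^{2L}$ exactly at $-\Delta$ and $2X_*+\Delta$, and $\psi'$ has opposite values at these points. It follows that the left side of \eqref{add} is regular at $-\Delta$ and has the same poles and residues as the right side.

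At $X=-X_*$ the left side vanishes, because $e^{2\psi}$ has a double zero. Since $\theta_0$ is even,
$$
\frac{\theta'}\theta(-X_*)=\frac12,\qquad \frac{\theta_0'}{\theta_0}(-X_*-\Delta)=\frac12-\frac{\theta'}\theta(\Delta),
$$
so the right side vanishes there too. This proves \eqref{add}. Integrate it from $0$ to $X$, and note that
$$
X\,\frac{\theta'}\theta(\Delta)=\zeta X-\frac X2\,\psi'(-\Delta)=\zeta X+\frac T\ka\,.
$$
The lemma follows.
\end{proof}

We now integrate \eqref{dphi} and use \eqref{ends}. The two terms $T/\ka$ cancel. The elementary factors in $\Xi_D/\Xi_C$ combine to
$$
\frac{1+\sin\alpha+\cos\alpha}{2\sqrt{1+\sin\alpha}}=\Big(\frac{1+\cos\alpha}2\Big)^{1/2},\qquad\cos\alpha=\sqrt{1-\si h}\,.
$$
Multiplying by \eqref{mainC} gives \eqref{mainD}, and Theorem \ref{thmD} is proved.

\section{Quasimodularity of the indices}\label{s7}

It remains to deduce Theorem \ref{thmQ}. Let $e_N$ be the coefficient of $\ka^N$ in $\Xi_B$ if $n$ is odd, and in $\Xi_D$ if $n$ is even. Since $\vt_2\vt_3=\nu\om$, the function $\widetilde Z_n$ is a nonzero rational multiple of $\om^d\nu^{d-N}e_N$.

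\begin{proof}[Proof of (i)] The series $m,p,M,\epsilon$ lie in $\Q[\si][[h]]$. Solving for $\Delta$ order by order shows that $e^{\pm2\Delta}\in\Q[e^{\pm2L}][[p]]$, and $e^{\pm2L}=1+2\si\pm2\nu^2$. Hence \eqref{mainC} is a power series in
$$
h,\qquad \ka a,\qquad \ka b
$$
over $\Q[\si]$, and \eqref{mainD} is such a series over $\Q[\si,\nu^2]$. Here $\nu^4=\si(1+\si)$. The expression \eqref{mainD} is unchanged when $\ka$ and $\nu^2$ both change sign, since $X$, $\Delta$ and $\zeta$ then change sign too.

In every case, therefore, $\nu^{d-N}e_N$ lies in $\Q[\si,a,b]$. Each of its monomials has degree $j$ in $(a,b)$ with $0\le j\le N$ and $j\equiv N\pmod2$. By \eqref{sab}, such a monomial multiplied by $\om^d$ is an element of weight $d+j$ in $\Q[E_2,\vt_2^4,\vt_4^{\pm4}]$. This gives the stated range of weights.

To remove the denominator, write
$$
\widetilde Z_n=f(E_2,\vt_2^4,\vt_4^4)/\vt_4^{4l}
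$$
with $f$ a rational polynomial and $l\ge0$ minimal. Suppose $l>0$, so that $f(\,\cdot\,,\,\cdot\,,0)\ne0$. Let $\tau=i/x$ and $x\to\infty$. Up to exponentially small terms,
$$
E_2=-x^2+6x/\pi,\qquad \vt_2^4=\vt_3^4=x^2,\qquad \vt_4^4=0 .
$$
The polynomial $f(-x^2+6x/\pi,\,x^2,\,0)$ is nonzero. Otherwise, as $\pi$ is transcendental, it would vanish with $6/\pi$ replaced by any number, and $f(\,\cdot\,,\,\cdot\,,0)$ would be zero. So $\widetilde Z_n$ grows exponentially in $x$. But $|S|<1$ on $\R$, and \eqref{Z} gives $\widetilde Z_n=O(x^{d+N})$. Hence $l=0$.
\end{proof}

\begin{proof}[Proof of (ii)] The terms with $j=N$ are obtained by setting $h=0$ while keeping $\ka a$ and $\ka b$. Then \eqref{mainC} and \eqref{mainD} reduce to
$$
\exp\Big(\frac{\om_1\ka}4+\frac{c_0\ka^2}8\Big),\qquad
\exp\Big(\frac{\nu^2\om\ka}2+\frac{c_0\ka^2}8\Big).
$$
By \eqref{rec}, $\om_1=2\si b-2(1+\si)a$. It follows that $\om\om_1=16U$ and $c_0=\frac14\om_1^2-\nu^4\om^2$. After the substitution $\ka=\om x/4$ the two series are
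$$
\exp\Big(Ux+\frac{4U^2-Q}8\,x^2\Big),\qquad
\exp\Big(\frac{\sqrt Q}2\,x+\frac{4U^2-Q}8\,x^2\Big).
$$
Up to a nonzero constant, the top component of $\widetilde Z_n$ is the coefficient of $x^N$, divided by $\sqrt Q$ when $n\equiv2\pmod4$. This is a polynomial in $U$ and $Q$, and it does not vanish at $Q=0$.
\end{proof}

\begin{proof}[Proof of (iii)] In \eqref{mainC} and \eqref{mainD} multiply all $a_j,b_j$ by a variable $\lambda$, which records the weight. Put $\ka=z/\sqrt\si$ and $\sR=\Q[\lambda][[z,\sqrt\si\,]]$. We show that both expressions lie in $\sR$.

By \eqref{leg} and \eqref{an}, $a_j=O(\si^{j+1})$ and $b_j=O(\si^j)$. Hence $T$ and $F$ lie in $z^2\sR$, while $T/\sqrt m$ and $T/\ka$ lie in $z\sqrt\si\,\sR$. By \eqref{sg}, $\psi$ is a rational power series in $T$ and $T/\sqrt m$, divisible by the latter. The function \eqref{logTh} is then also a power series in these two quantities, without constant term. This settles \eqref{mainC}.

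For the quotient of \eqref{mainD} by \eqref{mainC} we use its description in section \ref{s6}. The elementary factors and the right side of Lemma \ref{int1} lie in $\sR$. In the integral of Lemma \ref{int2}, the form $d\psi+2\,dT/\ka$ is divisible by $z\sqrt\si$, and $e^{2\psi}-e^{2L}$ is $\sqrt\si$ times a unit. So this integral lies in $z\sR$, which settles \eqref{mainD}.

Thus every homogeneous part of $e_N$ is $O(\si^{N/2})$. Since $\si=16q+\cdots$ and $\nu^2\sim\sqrt\si$, every component of $\widetilde Z_n$ is $O(q^{(d+N)/4})$. These components are series in integral powers of $q$, and $\lceil(d+N)/4\rceil=\lfloor(n+1)/4\rfloor$.
\end{proof}

\end{document}
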